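# Exact constants and the price of adaptation for linear functionals in supersmooth deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a linear functional of a density observed with supersmooth additive noise. We construct one estimator that attains the optimal adaptive risk, including its asymptotic constant, on every class of the Sobolev and supersmooth scale. We also find the exact minimax constant when the bias or the variance dominates, and the minimax rate in the balanced case. This settles the case left open by Butucea and Comte (2009), which includes Gaussian noise. The constants come from Szegő's extremal problem in a strip or half-plane. For Gaussian noise with dominating variance, the classical spectral cut-off estimator is inefficient by a factor of at least 4.

## 1. Introduction

We observe $Z_i=X_i+\varepsilon_i$, $1\le i\le n$, with all variables independent. The $X_i$ have unknown density $g$ and the $\varepsilon_i$ have known density $f$. Write $u^*(t)=\int e^{itx}u(x)\,dx$. We estimate
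$$\theta(g)=\frac1{2\pi}\int g^*\,\overline{\psi^*}$$
over the class $S=S(b,a,r,L)$ of densities satisfying
$$\|g\|_w^2:=\frac1{2\pi}\int|g^*|^2w^2\le L,\qquad w(t)=(1+t^2)^{b/2}e^{a|t|^r}.$$
The noise is supersmooth: up to a power of $t$, $|f^*(t)|$ decays like $e^{-\alpha|t|^\rho}$.

### Previous results

- Butucea and Comte [1] proved an oracle inequality with an unspecified constant (their Theorem 3.1) and deduced upper rates for general $\psi$. Their lower bounds (Theorem 4.1) concern only the rates for $g(x_0)$. For $r\ge\rho$ these require $\rho\le1$, and the case $r\ge\rho>1$ is left open.
- Fan [2] found the pointwise rates for finite smoothness. Butucea and Tsybakov [3] found the exact minimax constant for $g(x_0)$ when $b=0$ and $0<r<\rho\le2$, with sharp adaptation for $r<\rho/2$. Lacour [4] made the upper rates explicit.
- Pensky [5] proved lower bounds for general $\psi$ when $r=0$. If $\psi^*$ and $f^*$ both decay exponentially, her nonparametric upper and lower bounds differ by powers of $\log n$.
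- For global losses, sharp adaptation is known in a severely ill-posed Gaussian sequence model [6]. Kim and Sen [7] obtain the optimal polynomial exponent for Gaussian mixtures observed in Gaussian noise.

### What is new

1. We obtain the exact adaptive risk, constant included, for all $r$ and $\rho$ and for general functionals (Theorem 3). This settles the open case of [1] and removes the restriction $r<\rho/2$ of [3]. For $g(x_0)$ with $r=\rho$, the loss due to adaptation is $(\log n)^{a/(a+\alpha)}$, which is smaller than the factor $\log n$ listed in [1].
2. We obtain the exact minimax constant in the variance-dominated and bias-dominated cases, and the minimax rate in the remaining case (Theorem 2). Under the assumptions below, this closes the logarithmic gaps of [5].
3. We prove an oracle inequality with leading constant one, valid for any noise (Theorem 1).

We do not determine the *non-adaptive* constant in the balanced case. Theorems 2 and 3 do not cover ordinary smooth noise.

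## 2. Results

### 2.1 An oracle inequality

Let $Z_1,\dots,Z_n$ be i.i.d. with law $P$ and empirical measure $P_n$. Let $K_1,\dots,K_N$ be bounded real functions and let $x_1,\dots,x_N\ge0$. Put
$$M_j=\|K_j\|_\infty,\quad V_j=PK_j^2,\quad y_j=x_j+2\log n,\quad s_j=\sqrt{\frac{2x_jP_nK_j^2}{n}}+\frac{3M_jy_j}{n}.$$
Start from $0$ and project successively onto the intervals $[P_nK_j-s_j,\,P_nK_j+s_j]$ for $j=1,\dots,N$. Call the result $\hat\theta$.

**Theorem 1.** For every real $\theta$,
$$\sqrt{E(\hat\theta-\theta)^2}\le\min_j\Big\{\max_{l\ge j}|PK_l-\theta|+(1+\sqrt{2x_j})\sqrt{\frac{V_j}n}+\frac{3M_jy_j}n\Big\}+\Big(12\sum_le^{-x_l}\Big(\frac{V_l}n+\frac{M_l^2}{n^2}\Big)\Big)^{1/2}.$$
For $x_j=\log(1+NM_j^2)$, the last term is at most $\sqrt{24/n}$.

The rule is a variant of Lepski's method [8], related to the constructions in [9, 10].

### 2.2 Assumptions and constants

**(F)** The function $f^*$ has no zeros and is $C^1$ for large $t$. For some $\alpha,\rho,c_f>0$ and real $\gamma$, as $t\to+\infty$,
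$$|f^*(t)|\sim c_ft^{-\gamma}e^{-\alpha t^\rho},\qquad \frac{(f^*)'(t)}{f^*(t)}=-\alpha\rho t^{\rho-1}+i\mu(t)+o(t^{\rho-1}),$$
where $\mu$ is real and $\mu'(t)=o(t^{2\rho-2})$.

This covers the Gaussian and all other stable laws, the logistic law, and the $\log\chi^2$ noise of stochastic volatility models.

**(P)** The function $\psi^*$ is locally bounded, $\psi^*(-t)=\overline{\psi^*(t)}$, and as $t\to+\infty$,
$$\psi^*(t)\sim c_\psi e^{itx_0}t^{-B}e^{-At^R},\qquad c_\psi\in\mathbb C\setminus\{0\},\quad B\in\mathbb R.$$
Either $A,R>0$ or $A=R=0$. Moreover $R<\rho$, or $R=\rho$ and $A<\alpha$.

This covers $g(x_0)$, its derivatives, and smoothed versions of these.

The classes have $b\ge0$, $L>0$, and either $a,r>0$ or $a=r=0$. In the latter case we require $2b>\max(1,\rho-1)$ and $\psi^*/w\in L^2$.

Define
$$k=\overline{\psi^*}/f^*,\qquad v=|\psi^*|/w,\qquad \beta=\alpha-A1_{R=\rho},\qquad T_m=\beta\rho m^{\rho-1}.$$
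Put $d_m=T_m$ if $\rho>1$, and $d_m=1$ otherwise. Let
$$\nu=\begin{cases}\infty,&r>\rho,\\ (a1_{r=\rho}+A1_{R=\rho})/\beta,&r\le\rho,\end{cases}\qquad \kappa=\frac\nu{1+\nu}\in[0,1].$$
The bias dominates when $\kappa=0$, and the variance dominates when $\kappa=1$. Choose $m_n>0$, and define $\Lambda_n$, by
$$w(m_n)/|f^*(m_n)|=\sqrt n,\qquad \Lambda_n=4\beta m_n^\rho.$$

For $0<\kappa<1$ put
$$c_\kappa=\kappa^\kappa(1-\kappa)^{1-\kappa},\quad \ell_\kappa=\frac{2\sin\pi\kappa}{\pi(1-\kappa)},\quad \omega(y)=\frac{(1-\kappa)\sin\pi\kappa}{2\{\cosh(\pi(1-\kappa)y)+\cos\pi\kappa\}}.$$
For $\kappa=1$ take the limits $c_1=1$, $\ell_1=2$ and $\omega(y)=1/(\pi(1+y^2))$. In all cases $\int\omega=\kappa$. For a function $\varpi\ge0$ let
$$G(\varpi)=\exp\int_{\mathbb R}\omega\log\varpi.$$
For a measure $\Pi$, $G(\Pi)$ means $G$ of the density of its absolutely continuous part.

If $\rho>1$, set $\Gamma=L^{1-\kappa}G(\omega/\kappa)$. If $\rho\le1$, let $T_\infty=\lim T_m\in\{0,\beta\}$ and $\varpi_g(y)=(g*f)(T_\infty y)$. With $0^0=1$, set
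$$\Gamma=\sup\Big\{(L-\|g\|_w^2)^{1-\kappa}G(\varpi_g):\ g\ge0,\ \int g\le1,\ \|g\|_w^2\le L\Big\}\in(0,\infty).$$

Finally, define
$$\Psi_n=\frac L\pi\int_{m_n}^\infty v^2\quad(\kappa=0),\qquad\quad \Psi_n=\frac{\Gamma}{\ell_\kappa c_\kappa}\,\frac{v(m_n)^2}{\pi T_{m_n}d_{m_n}^{\kappa}}\quad(\kappa>0).$$

### 2.3 Main theorems

Let $\mathcal R_n(\tilde\theta,S)=\sup_{g\in S}E_g(\tilde\theta-\theta(g))^2$, and let $\mathcal R_n(S)$ be its infimum over all estimators. Let $\mathcal P_D$ be the set of densities whose Fourier transform vanishes outside $[-D,D]$. Assume (F) and (P).

**Theorem 2.** If $\kappa\in\{0,1\}$, then $\mathcal R_n(S)\sim\Psi_n$. If $0<\kappa<1$, then $\mathcal R_n(S)\asymp\Psi_n$.

**Theorem 3.**

(a) There is an estimator $\hat\theta$, depending only on the data, $f$ and $\psi$, such that for every class $S$,
$$\mathcal R_n(\hat\theta,S)\sim\Lambda_n^\kappa\Psi_n.$$

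(b) Fix $S$ and $0<\tau\le1$. Suppose that for every $D>0$,
$$\mathcal R_n(\tilde\theta,\mathcal P_D)\le\Psi_n\,e^{-(\tau-o(1))\Lambda_n/2}.\tag{1}$$
Then $\mathcal R_n(\tilde\theta,S)\ge(1-o(1))(\tau\Lambda_n)^\kappa\Psi_n$. If (1) holds for just one $D$, the conclusion holds up to a constant factor.

(c) Suppose that on each class the risk of $\tilde\theta$ is within some power of $\log n$ of the minimax risk. Then $\mathcal R_n(\tilde\theta,S)\ge(1-o(1))\Lambda_n^\kappa\Psi_n$ for every $S$.

(d) Two classes already force the loss. Let $r\ge\rho$, and let $S'$ have $r'>r$, or $r'=r$ and $a'>a$. If $\mathcal R_n(\tilde\theta,S')\le(\log n)^C\mathcal R_n(S')$, then $\mathcal R_n(\tilde\theta,S)\ge c\Lambda_n^\kappa\Psi_n$ for large $n$.

**Example.** Take standard Gaussian noise, $\theta(g)=g(x_0)$ and $b=0$. If $r>2$, then $2am_n^r+m_n^2=\log n$ and $\Gamma=1/(4\pi)$. Hence
$$\mathcal R_n(S)\sim\frac{e^{m_n^2}}{8\pi^2m_n^2\,n},\qquad \mathcal R_n(\hat\theta,S)\sim\frac{e^{m_n^2}}{4\pi^2n}.$$
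If $r=2$, then $\kappa=2a/(2a+1)$. The minimax rate is $n^{-\kappa}(\log n)^{-(1+\kappa)/2}$ and the adaptive rate is $n^{-\kappa}(\log n)^{-(1-\kappa)/2}$. For $a=1/2$ the adaptive constant is $2^{-5/4}\sqrt L$.

The link between sharp adaptation and an extremal problem follows Klemelä and Tsybakov [11]. Part (b) uses a constrained-risk argument as in [8, 12, 13]. Here the extremal problem carries an unknown weight, namely the density of $Z$ at scale $T_m$, and the estimator must adapt to that weight too.

## 3. Proof of Theorem 1

Put $e_l=(P_n-P)K_l$ and $b_l=|PK_l-\theta|$. After step $j$ the error is at most $b_j+|e_j|+s_j$.

The projection of a point $z$ onto an interval $I$ lies within $\max\{|z-\theta|,\operatorname{dist}(\theta,I)\}$ of $\theta$. The $l$-th interval lies within distance $b_l+(|e_l|-s_l)_+$ of $\theta$. Therefore
$$|\hat\theta-\theta|\le\max_{l\ge j}b_l+|e_j|+s_j+\max_l(|e_l|-s_l)_+.$$
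By Minkowski's inequality it remains to bound $E(|e_l|-s_l)_+^2$. We drop the index $l$.

Let $s^0=\sqrt{2xV/n}+Mx/n$. Bernstein's inequality gives, for $u\geq 0$,
$$\Pr\big(|e|-s^0>\sqrt{2uV/n}+Mu/n\big)\le2e^{-x-u}.$$
Integrating, $E(|e|-s^0)_+^2\le8e^{-x}(V/n+M^2/n^2)$.

For $Y\ge0$, Chernoff's bound and the inequality $e^{-t}\le1-t+t^2/2$ for $t\geq0$ give
$$\Pr\big(P_nY<PY-\sqrt{2yPY^2/n}\big)\le e^{-y}.$$
Take $Y=K^2$, so that $PY^2\le M^2V$. Outside an event of probability $e^{-x}n^{-2}$ we obtain $\sqrt V\le\sqrt{P_nK^2}+M\sqrt{2y/n}$, and hence $s\ge s^0$. The exceptional event contributes at most $4M^2e^{-x}n^{-2}$. Summing over $l$ finishes the proof. ∎

## 4. The extremal problem

Let $\mathcal Q$ be the set of complex $q\in C_c^\infty(\mathbb R)$ with $\int q(u)e^udu=1$. Let $\mathcal Q_-$ consist of those supported in $(-\infty,0)$. For $q\in\mathcal Q$ put
$$Q(z)=\int q(u)e^{-izu}du,\qquad \phi_q(u)=\int_{-\infty}^{-u}q(s)e^sds.$$
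Then $Q(i)=1$. The function $\phi_q$ equals $1$ near $-\infty$ and $0$ near $+\infty$. If $q\in\mathcal Q_-$, it equals $1$ on $(-\infty,0]$.

A *profile* is either some $\phi_q$ or the sharp cut-off $\phi_0=1_{(-\infty,0]}$. For a profile $\phi$, let $F(y)=\int\phi(u)e^{(1+iy)u}du$ and
$$\mathcal V_\Pi(\phi)=\frac1{2\pi}\int|F|^2d\Pi,\qquad \mathcal B_\nu(\phi)=\int|1-\phi(u)|^2e^{-2\nu u}du.$$
These will be the limiting variance and squared bias. For the lower bounds we put $H=1+\nu$ and
$$\mathcal X(q)=\frac1{2\pi}\int_{\mathbb R}\frac{|Q|^2}{\varpi},\qquad \mathcal Y(q)=\int|q(u)|^2e^{2Hu}du.$$

**Lemma 4.** Let $\kappa>0$.

(i) If $\int(1+y^2)^{-1}d\Pi<\infty$, then $\inf_q\mathcal V_\Pi(\phi_q)^\kappa\le c_\kappa G(\Pi)/\ell_\kappa$.

(ii) If $c/(1+y^2)\le\varpi\le C$ and $L_0>0$, then $\inf_q\mathcal X(q)\le\ell_\kappa c_\kappa/(L_0^{1-\kappa}G(\varpi))$.

For $\kappa=1$ both infima are over $\mathcal Q_-$. For $\kappa<1$ they are over $q\in\mathcal Q$, subject to $\mathcal B_\nu(\phi_q)<1$ in (i) and to $\mathcal Y(q)=L_0\mathcal X(q)$ in (ii).

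Related three-lines problems are solved by Hardy space methods in [14].

*Proof.* We use Szegő's theorem [15, Chapter 4]. It states that for a finite measure $\mathsf m$ on the unit circle,
$$\inf\Big\{\int|p|^2d\mathsf m:\ p\text{ a polynomial},\ p(0)=1\Big\}=\exp\int\log\mathsf m'.$$
Here $\mathsf m'$ is the density of the absolutely continuous part. Both this density and the last integral are taken with respect to normalized arc length.

*Step 1: conformal mapping.* Let $\Omega=\{0<\operatorname{Im}z<H\}$. Map it onto the disc by
$$\zeta(z)=\sinh\frac{\pi(z-i)}{2H}\Big/\sinh\frac{\pi(z+i)}{2H},$$
or by $\zeta(z)=(z-i)/(z+i)$ if $H=\infty$. Then $|\zeta'(i)|=1/\ell_\kappa$.

Harmonic measure at $i$ has density $|\zeta'|/2\pi$ on $\partial\Omega$. On $\mathbb R$ this density equals $\omega$, and we use the same letter on all of $\partial\Omega$. The upper line has mass $1-\kappa$.

Put $\Theta(z)=(2i/(z+i))^4$. The harmonic functions $\log|\zeta'|$, $\log|(z-i)/\zeta|$ and $\log|\Theta|$ grow at most linearly in the strip and at most logarithmically in the half-plane. They are therefore the Poisson integrals of their boundary values, so
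$$\int_{\partial\Omega}\omega\log\omega=-\log(2\pi\ell_\kappa),\quad \int_{\partial\Omega}\omega\log|z-i|=\log\ell_\kappa,\quad \int_{\partial\Omega}\omega\log|\Theta|=0.\tag{2}$$

*Step 2: a general bound.* Let $W$ be a measure on $\partial\Omega$ with $\int(1+|z|)^{-4}dW<\infty$, and let $W'$ be the density of its absolutely continuous part. We claim that
$$\inf_q\int|Q|^2dW\le2\pi\ell_\kappa\exp\int_{\partial\Omega}\omega\log W',\tag{3}$$
where $q$ ranges over $\mathcal Q$, or over $\mathcal Q_-$ if $H=\infty$.

Apply Szegő's theorem to the image of $|\Theta|^2W$ under $\zeta$. By (2), the right side of (3) is the infimum of $\int|\Phi|^2dW$ over the functions $\Phi=\Theta\cdot(p\circ\zeta)$. These satisfy $\Phi(i)=1$. It remains to approximate each $\Phi$ by functions $Q$.

For some $\delta>0$, $\Phi$ is analytic and $O((1+|z|)^{-4})$ on $-\delta\le\operatorname{Im}z\le H+\delta$. Let $\varphi(u)=(2\pi)^{-1}\int\Phi(y)e^{iyu}dy$. Then $\varphi\in C^2$. Shifting the contour shows that $\varphi,\varphi',\varphi''$ are $O(e^{\delta u})$ at $-\infty$ and $O(e^{-(H+\delta)u})$ at $+\infty$. If $H=\infty$, they vanish for $u\ge0$.

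Truncate and mollify $\varphi$, first shifting it slightly to the left if $H=\infty$. This approximates $\varphi,\varphi',\varphi''$ in $L^1((1+e^{Hu})du)$, respectively in $L^1(-\infty,0)$. Two integrations by parts give
$$\sup_{\overline\Omega}(1+|z|)^2|Q-\Phi|\to0.$$
Dividing by $Q(i)\to1$ proves (3).

*Step 3: conclusion.* Integration by parts gives $F(y)=Q(y)/(1+iy)$. For $z=y+iH$ it gives
$$\int(\phi_q(u)-1)e^{(-\nu+iy)u}du=\frac{Q(z)}{1+iz}.$$
Let $W$ be $(2\pi|z-i|^2)^{-1}$ times the measure equal to $\kappa\Pi$ on $\mathbb R$ and to $(1-\kappa)dy$ on the upper line. Then Plancherel's theorem, (2) and (3) give
$$\inf\{\kappa\mathcal V_\Pi+(1-\kappa)\mathcal B_\nu\}\le c_\kappa G(\Pi)/\ell_\kappa.$$
Next let $2\pi W$ equal $\kappa\,dy/\varpi$ on $\mathbb R$ and $(1-\kappa)dy$ on the upper line. This gives
$$\inf\{\kappa\mathcal X+(1-\kappa)\mathcal Y\}\le\ell_\kappa c_\kappa/G(\varpi).$$
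For $\kappa=1$ the second summands are absent, and we are done.

For $\kappa<1$, the arithmetic–geometric mean inequality gives the same bounds for $\mathcal V_\Pi^\kappa\mathcal B_\nu^{1-\kappa}$ and $\mathcal X^\kappa\mathcal Y^{1-\kappa}$. Replacing $q$ by $e^{-s}q(\cdot-s)$ multiplies $\mathcal V_\Pi$ and $\mathcal X$ by $e^{-2s}$, and multiplies $\mathcal B_\nu$ and $\mathcal Y$ by $e^{2\nu s}$. Both products are unchanged, because $\nu(1-\kappa)=\kappa$. Choose $s$ to make $\mathcal B_\nu$ slightly less than $1$ in (i), and to make $\mathcal Y=L_0\mathcal X$ in (ii). ∎

## 5. Kernels and their variance

By translation we assume $x_0=0$. The letters $c,C,\epsilon$ denote positive constants that may change from line to line.

### 5.1 Elementary estimates

Let $m\to\infty$ and $T=T_m$, so that $mT\to\infty$. Taking the logarithmic derivative and using (F),
$$E_m(u):=e^{-i\mu(m)u/T}\,\frac{f^*(m+u/T)}{f^*(m)}\longrightarrow e^{-\alpha u/\beta}\quad\text{in }C^1_{\rm loc}.\tag{4}$$
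By (P), $\psi^*(m+u/T)/\psi^*(m)\to e^{(1-\alpha/\beta)u}$ locally uniformly. Hence, locally uniformly,
$$k_m(u):=1_{u>-mT}\,e^{i\mu(m)u/T}\,\frac{k(m+u/T)}{k(m)}\to e^u,\qquad\text{and}\quad |k_m(u)|\le Ce^{cu}\ \text{ for }u\le0.\tag{5}$$
The last bound holds because, for $0\le t\le m$, we have $|k(t)/k(m)|\le Ce^{-\beta(m^\rho-t^\rho)/2}$ and $m^\rho-t^\rho\ge\min(1,\rho)m^{\rho-1}(m-t)$.

The functions $|k|$ and $v$ are asymptotically equivalent to explicit, eventually monotone functions. The logarithmic derivatives of these are $T_t(1+O(t^{-\epsilon}))$ and, if $\nu<\infty$, $-T_t(\nu+O(t^{-\epsilon}))$. So, uniformly for $|u|\le2\log^2m$,
$$|k(m+u/T)|\sim|k(m)|e^u,\qquad v(m+u/T)\sim v(m)e^{-\nu u}\quad(\nu<\infty).\tag{6}$$
With $\sigma=\max(r,R)$ we also have
$$\int_m^\infty v^2\sim Cm^{1-\sigma}v(m)^2,\quad\text{where the right side is }\frac{v(m)^2}{2\nu T}\text{ if }0<\nu<\infty.\tag{7}$$
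If $\nu=\infty$, then $r>\rho$. In that case, for each fixed $\delta>0$ and large $m$,
$$\int_{m+1/(T\log m)}^\infty v^2\le v(m)^2e^{-m^\epsilon},\qquad w(m-\delta/T)\le w(m)e^{-m^\epsilon}.\tag{8}$$

The definition of $m_n$ gives
$$|k(m_n)|^2=nv(m_n)^2,\qquad m_n\asymp(\log n)^{1/\max(r,\rho)},\qquad \log(n\Psi_n)\sim\Lambda_n/2.\tag{9}$$

Suppose $\kappa>0$ and $1\le\lambda_n\le m_n^C$. With $T$ and $d$ evaluated at $m_n$, define
$$\bar m=m_n-\frac{1-\kappa}{2T}\log\frac{\lambda_n}d,\qquad U_n=\frac{v(m_n)^2}{\pi T}\Big(\frac{\lambda_n}d\Big)^\kappa.$$
By (6) and (9),
$$\lambda_n^\kappa\Psi_n=\frac{\Gamma U_n}{\ell_\kappa c_\kappa},\qquad \frac{\lambda_n|k(\bar m)|^2}{\pi nTd}\sim U_n,\qquad \frac{v(\bar m)^2}{\pi T}\sim U_n\quad(\kappa<1).\tag{10}$$
Evaluating $T$ and $d$ at any $m\sim m_n$ changes them only by factors $1+o(1)$.

### 5.2 The kernels

For a profile $\phi$ define
$$K_{m,\phi}(x)=\frac1\pi\operatorname{Re}\int_0^\infty k(t)\,\phi(T_m(t-m))\,e^{itx}dt.$$
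The estimators of [1] are $P_nK_{m,\phi_0}$. Let $P_g$ be the law with density $g*f$, and put
$$L_n(g)=\frac1\pi\int_{m_n/2}^\infty|g^*|^2w^2,$$
which is at most $L$ for $g\in S$. If $\phi(T_m(t-m))=1$ for $t\le m_n/2$, the Cauchy–Schwarz inequality gives
$$|P_gK_{m,\phi}-\theta(g)|^2\le L_n(g)\,I(m,\phi),\qquad I(m,\phi):=\frac1\pi\int_0^\infty v(t)^2|1-\phi(T_m(t-m))|^2dt.\tag{11}$$

**Lemma 5.** Let $m=m(n)\to\infty$, $T=T_m$ and $d=d_m$. For a fixed profile $\phi$ and a fixed real $s$, let $K=K_{m',\phi}$ with $m'=m+(s+o(1))/T$.

(i) We have $\|K\|_\infty\le C|k(m)|/T$, and $P_gK^2\le C|k(m)|^2/(Td)$ for all densities $g$.

(ii) Let $\kappa>0$ and $g_n\in S$. Every subsequence has a further subsequence along which $L_n(g_n)\to L_\infty$ and
$$P_{g_n}K^2=\frac{|k(m)|^2}{\pi Td}\big(e^{2s}\mathcal V_\Pi(\phi)+o(1)\big).$$
The subsequence and the measure $\Pi$ do not depend on $(s,\phi)$. The measure $\Pi$ is finite or has a bounded density, and $L_\infty^{1-\kappa}G(\Pi)\le\Gamma$.

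*Proof.* Write $K=\pi^{-1}\operatorname{Re}K_+$. Substituting $t=m+u/T$ gives
$$K_+(x)=\frac{k(m)}Te^{imx}F_n\Big(\frac{x-\mu(m)}T\Big),\qquad F_n(y)=\int a_n(u)e^{iuy}du,$$
where $a_n(u)=k_m(u)\,\phi(T_{m'}(m+u/T-m'))$.

By (5), $|a_n(u)|\le Ce^{cu}1_{u\le C}$ and $a_n(u)\to e^u\phi(u-s)$ almost everywhere. Thus $F_n(y)\to e^{(1+iy)s}F(y)$ uniformly and in $L^2$. Part (i) follows, since $P_gK^2\le\min(\|K\|_\infty^2,\|f\|_\infty\|K\|_2^2)$.

For (ii), write $K^2=(|K_+|^2+\operatorname{Re}K_+^2)/(2\pi^2)$. The second term is negligible:
$$|P_gK_+^2|\le\frac{|k(m)|^2}{T^2}\iint|a_n(u)a_n(u')|\,\Big|f^*\Big(2m+\frac{u+u'}T\Big)\Big|\,du\,du'\le|k(m)|^2e^{-cm^\rho}.$$
For the last inequality, split the integral according to whether $\min(u,u')\ge-mT/2$. The first term satisfies
$$P_{g_n}|K_+|^2=\frac{|k(m)|^2}{Td}\int|F_n|^2d\Pi_n,\qquad \Pi_n(dy)=d\cdot(g_n*f)(\mu(m)+Ty)\,dy.$$
Pass to a subsequence along which $L_n(g_n)$ converges.

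*Case $\rho>1$.* The $\Pi_n$ are probability measures. A subsequence converges vaguely to a measure $\Pi$ of mass at most $1$. The integrals converge because $F_n$ converges uniformly and $F\in C_0(\mathbb R)$. Jensen's inequality gives $G(\Pi)\le G(\omega/\kappa)$.

*Case $\rho\le1$.* A subsequence of $g_n(\cdot+\mu(m))$ converges weakly, for the Hilbert norm $\|\cdot\|_w$, to some $g\ge0$ with $\int g\le1$. Weak lower semicontinuity on bounded frequency intervals gives $\|g\|_w^2\le L-L_\infty$.

Since $f$ is bounded, Lipschitz and in $L^2$, the convolutions with $f$ converge locally uniformly. So the densities of $\Pi_n$ are uniformly bounded and converge pointwise to $\varpi_g$. Take $\Pi=\varpi_g\,dy$ and use the $L^2$ convergence of $F_n$. ∎

## 6. Upper bounds

### 6.1 The adaptive estimator

By separability, there is a sequence $q_1,q_2,\ldots\in\mathcal Q$ with the following property. Every $q\in\mathcal Q$ is a uniform limit of members with supports in a common compact set, and these members can be taken in $\mathcal Q_-$ when $q\in\mathcal Q_-$. The functionals $\mathcal V_\Pi$ and $\mathcal B_\nu$ are continuous under such limits. So Lemma 4(i) holds with the infimum restricted to the $q_j$.

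For $n\ge16$ let $J=\log\log n$ and
$$\mathcal D_n=\{\phi_{q_j}:\ j\le J,\ \operatorname{supp}q_j\subset[-J,J],\ \|\phi_{q_j}\|_\infty\le J\}.$$
Use the grid of cut-offs $m$ defined by $\beta m^\rho=l/\log n$ for integers $1\le l\le\log^2n$. Put
$$\nu_n(m)=\frac{\log n}{2\beta m^\rho}-1.$$
The profiles *admissible at $m$* are:

- only $\phi_0$, if $\nu_n(m)<1/J$;
- those $\phi\in\mathcal D_n$ with $\mathcal B_{\nu_n(m)}(\phi)\le1$, if $1/J\le\nu_n(m)\le J$;
- those $\phi_{q_j}\in\mathcal D_n$ with $q_j\in\mathcal Q_-$, if $\nu_n(m)>J$.

List the admissible kernels $K_{m,\phi}$ by increasing $m$, breaking ties arbitrarily. There are $N\le J\log^2n$ of them. Let $\hat\theta$ be the estimator of Theorem 1 with $x_j=\log(1+NM_j^2)$.

We record three facts. Near $m_n$ the grid spacing is $o(1/T_{m_n})$. If $\nu<\infty$, taking logarithms in the definition of $m_n$ gives
$$\nu_n(m)=\nu+O(m_n^{-\epsilon})\qquad\text{whenever }T_{m_n}|m-m_n|\le m_n^{\rho/2}.\tag{12}$$
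Finally, for large $n$ and $m\ge m_n/2$, the function $m-J/T_m=m(1-o(1))$ is increasing in $m$, and every admissible profile satisfies
$$I(m,\phi)\le(1+J)^2\int_{m-J/T_m}^\infty v^2.\tag{13}$$

### 6.2 The upper bound in Theorem 3(a)

Write $T=T_{m_n}$.

**Case $\kappa=0$.** Choose a grid point $m'=m_n-(\log^2m_n+o(1))/T$. By (12) and the monotonicity of $\nu_n$, only $\phi_0$ is admissible at $m\ge m'$. By (11), (6) and (7), all the corresponding squared biases are at most
$$\frac L\pi\int_{m'}^\infty v^2\sim\Psi_n.$$
Also $|k(m')|^2/n\sim v(m_n)^2e^{-2\log^2m_n}$. This is smaller than $\Psi_n$ by more than any power of $\log n$. By Lemma 5(i) and (9), all other terms in Theorem 1 are $o(\sqrt{\Psi_n})$.

**Case $\kappa>0$.** Take $\lambda_n=\Lambda_n$ in (10). Choose a subsequence and densities $g_n\in S$ that realize $\limsup\mathcal R_n(\hat\theta,S)/U_n$. Apply Lemma 5(ii) with $m=\bar m$.

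Fix $\phi=\phi_{q_j}$ and a real $s$. If $\kappa<1$, require $\mathcal B_\nu(\phi)<1$. If $\kappa=1$, require $q_j\in\mathcal Q_-$ and $s>0$. Choose a grid point $m'=\bar m+(s+o(1))/T$. By (12) or (9), $\phi$ is admissible at $m'$ for large $n$.

We apply Theorem 1 at $K_{m',\phi}$. By Lemma 5(i), its weight satisfies $2x\le(1+o(1))\Lambda_n$. By Lemma 5(ii) and (10), the terms other than the bias sum to at most
$$\sqrt{U_n}\,\big(e^s\sqrt{\mathcal V_\Pi(\phi)}+o(1)\big).\tag{14}$$
It remains to bound the bias of every admissible kernel with $m\ge m'$.

*Suppose $\kappa=1$.* For $m\le2m_n$ we have $\nu_n(m)>J$, so admissible profiles equal $1$ on $(-\infty,0]$. For $m>2m_n$ we have $m-J/T_m\ge m'$. In both cases (8) gives
$$I\le(1+J)^2\int_{m'}^\infty v^2=o(U_n).$$
Let $s\downarrow0$ and optimize over $\phi$ using Lemma 4(i). The limsup is then at most $G(\Pi)/2\le\Gamma/(\ell_1c_1)$.

*Suppose $\kappa<1$.* First let $m'\le m\le m_n+m_n^{\rho/2}/T$, and let $\tilde\phi$ be admissible at $m$. In (11) substitute $u=T_m(t-m)$. Use (6) for $|u|\le J$ and (7) for $u>J$. By (12), uniformly in $m$ and $\tilde\phi$,
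$$I(m,\tilde\phi)\le(1+o(1))\frac{v(m)^2}{\pi T}\mathcal B_{\nu_n(m)}(\tilde\phi)\le(1+o(1))\frac{v(m')^2}{\pi T}\sim e^{-2\nu s}U_n.$$
For larger $m$, (13) gives $I\le v(m_n)^2\exp(-cm_n^{\rho/2})=o(U_n)$.

By (11) and (14), the limsup is at most
$$\big(e^{-\nu s}\sqrt{L_\infty}+e^s\sqrt{\mathcal V_\Pi(\phi)}\big)^2.$$
The infimum of this expression over $s$ is $c_\kappa^{-2}L_\infty^{1-\kappa}\mathcal V_\Pi(\phi)^\kappa$. By Lemmas 4(i) and 5(ii), its infimum over $\phi$ is at most $\Gamma/(\ell_\kappa c_\kappa)$.

In both cases (10) gives $\mathcal R_n(\hat\theta,S)\le(1+o(1))\Lambda_n^\kappa\Psi_n$. ∎

### 6.3 The upper bound in Theorem 2

For $\kappa=0$ this was just proved. For $\kappa>0$ take $\lambda_n=1$. If $\kappa<1$, the estimator $P_nK_{\bar m,\phi_0}$ has risk $O(U_n)$ by (7), (10), (11) and Lemma 5(i).

If $\kappa=1$, let $m'=m_n+1/(T\log m_n)$ and consider the kernels $K_{m',\phi_{q_j}}$ with $\phi_{q_j}\in\mathcal D_n$ and $q_j\in\mathcal Q_-$. By (8), their squared biases are uniformly $o(U_n)$. By (5) and (6), their sup norms are at most $M=(\log n)^C|k(m_n)|$.

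On the first $n_1=\lfloor\sqrt n\rfloor$ observations, select the kernel $\hat K$ with the smallest empirical second moment. Average $\hat K$ over the remaining observations. Then
$$E\,P_g\hat K^2\le\min_KP_gK^2+2JM^2/\sqrt{n_1}.$$
So the risk is at most $(1+o(1))n^{-1}\min_KP_gK^2+o(U_n)$. Along a worst-case subsequence, Lemma 5(ii) with $s=0$ and Lemma 4(i) bound this by $(\Gamma/2+o(1))U_n\sim\Psi_n$. ∎

## 7. Lower bounds

### 7.1 Positivity

Let
$$\eta(x)=\frac1{2\pi}\Big(\frac{\sin^2x}{x^2}+\frac{\cos^2x}{(x-\pi/2)^2}\Big),\qquad \eta_s(x)=s^{-1}\eta(x/s).$$
Then $\eta\asymp(1+x^2)^{-1}$, $\eta_s\in\mathcal P_{2/s}$, and $\|\eta_s\|_w\to0$ as $s\to\infty$. A lower bound of the form $c/(1+x^2)$ is preserved, with a smaller $c$, under convolution with any tight family of probability laws.

We define real perturbations $h$ by specifying $h^*$ on $t>0$ and extending by Hermitian symmetry. Suppose that on $t>0$, $h^*$ is a multiple of $q(\xi(t-m))$ for a fixed $q\in C_c^\infty$ and vanishes for $t<m/2$. Suppose also that $m\to\infty$, $\|h\|_w^2\le L$, and $\xi\asymp m^{p-1}$ for some $0\le p\le\rho$. Then $\int h=0$ and, for each fixed $s\ge1$,
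$$|h|\le o(1)\,\eta_{s(\xi\vee1)}.\tag{15}$$
Indeed, $|h(x)|\le C\|h\|_2\,\xi^{-1/2}(1+x^2/\xi^2)^{-1}$ and $\|h\|_2\le\sqrt L/w(m/2)$. So the ratio $|h|/\eta_{s(\xi\vee1)}$ is at most
$$C\,\frac{\max(\xi,1/\xi)^{1/2}}{w(m/2)}\le C\,\frac{m^{\max(1,\rho-1)/2}}{w(m/2)}\to0.$$

Given $g_0$ and $h$, write $p_0=g_0*f$ and $\chi^2=\int(h*f)^2/p_0$.

### 7.2 The case $\kappa>0$

**Lemma 6.** Let $\kappa>0$, $1\le\lambda_n\le m_n^C$ and $\epsilon>0$. There are $D$, densities $g_0=g_{0,n}\in\mathcal P_D$ and functions $h=h_n$ such that, for large $n$, $g_0+zh\in S$ for all $z\in[-1,1]$ and
$$|h|\le o(1)g_0,\qquad n\chi^2\le\lambda_n,\qquad \theta(h)^2\ge(1-\epsilon)\lambda_n^\kappa\Psi_n.$$
If $D>0$ is prescribed, the same holds with some $c>0$ in place of $1-\epsilon$.

*Proof.* Let $m=\bar m$, $T=T_m$ and $d=d_m$. It suffices to obtain $1-O(\epsilon)$ in place of $1-\epsilon$.

*Step 1: the background density.* We construct $g_n^\circ\in\mathcal P_D$ with the following properties:

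- $\varpi_n(y):=d\cdot(g_n^\circ*f)(Ty)\ge c/(1+y^2)$;
- $\varpi_n$ converges pointwise to a bounded function $\varpi$;
- $L-\|g_n^\circ\|_w^2\to L_0>0$;
- $L_0^{1-\kappa}G(\varpi)\ge(1-O(\epsilon))\Gamma$.

If $\rho>1$, take
$$\varpi=(1-\epsilon)(\omega/\kappa)*\eta_\delta+\epsilon\eta,\qquad g_n^\circ=T^{-1}\varpi(\cdot/T).$$
Then $\varpi_n$ is the convolution of $\varpi$ with the law of $\varepsilon_1/T$, and $L_0=L$.

If $\rho\le1$, take $g\ne0$ attaining $\Gamma$ up to a factor $1-\epsilon$, and put
$$g_n^\circ=(1-\epsilon)\,g*\eta_\delta+\Big(1-(1-\epsilon)\int g\Big)\eta_s.$$
Choose $s$ so large that $\|\eta_s\|_w<\epsilon\|g\|_w$. Then $\|g_n^\circ\|_w<\|g\|_w$.

In both cases the last listed property holds for small $\delta$, by dominated convergence.

Suppose $D$ is prescribed. For $\rho>1$ the construction already lies in $\mathcal P_D$ for large $n$. For $\rho\le1$ take instead $g_n^\circ=\eta_s$ with $s$ large, which loses only a constant factor.

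*Step 2: the perturbation.* By Lemma 4(ii), choose $q$ satisfying the constraint there, with
$$\mathcal X=\mathcal X(q)\le(1+O(\epsilon))\,\ell_\kappa c_\kappa/\Gamma.$$
Define $\Delta>0$ by $\Delta^2=(1-\epsilon)U_n/\mathcal X$, and set
$$h^*(m+u/T)=\frac{\pi T\Delta}{\overline{\psi^*(m)}}\,q(u)\,e^{\alpha u/\beta}.$$
Then $\theta(h)\sim\Delta\int q(u)e^udu=\Delta$. By (10), $\theta(h)^2$ has the required size.

If $\kappa<1$, then $H=(\alpha+a1_{r=\rho})/\beta$, and (10) gives
$$\|h\|_w^2\sim\frac{\pi T\Delta^2}{v(m)^2}\,\mathcal Y(q)\to(1-\epsilon)L_0.$$
If $\kappa=1$, then $m=m_n$ and $q$ is supported in $(-\infty,-\delta']$ for some $\delta'>0$. By (8),
$$\|h\|_w^2\le m^Cw(m-\delta'/T)^2/w(m)^2\to0.$$

*Step 3: membership in $S$.* Fix $s\ge\max(1,2/D)$ and let
$$g_0=(1-e_n)\,g_n^\circ(\cdot-\mu(m))+e_n\,\eta_{s(T\vee1)}.$$
If $e_n\downarrow0$ slowly enough, (15) gives $|h|\le o(1)g_0$. The spectra of $g_0$ and $h$ are disjoint, so for large $n$,
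$$\|g_0+zh\|_w^2=\|g_0\|_w^2+z^2\|h\|_w^2\le L.$$

*Step 4: the information bound.* Fourier inversion gives
$$(h*f)(x)=\operatorname{Re}\Big[\frac\Delta{k(m)}e^{-imx}Q_n\Big(\frac{x-\mu(m)}T\Big)\Big],\qquad Q_n(y)=\int q(u)e^{\alpha u/\beta}E_m(u)e^{-iuy}du.$$
By (4) and Plancherel's theorem, $\int(1+y^2)|Q_n-Q|^2dy\to0$. Hence $Q_n^2/\varpi_n\to Q^2/\varpi$ in $L^1$.

Now use $p_0(\mu(m)+Ty)\ge(1-e_n)\varpi_n(y)/d$ and the identity $2(\operatorname{Re}z)^2=|z|^2+\operatorname{Re}z^2$. The oscillating term tends to zero by the Riemann–Lebesgue lemma, since $mT\to\infty$. Thus, by (10),
$$n\chi^2\le(1+o(1))\frac{\pi nTd\,\Delta^2\mathcal X}{|k(m)|^2}\sim(1-\epsilon)\lambda_n.\qquad∎$$

**Lower bound in Theorem 2 for $\kappa>0$.** The family $p_0+z\,h*f$, $|z|\le1$, has Fisher information at most $(1+o(1))\chi^2$. The prior $\cos^2(\pi z/2)$ on $[-1,1]$ has information $\pi^2$. The van Trees inequality [16] bounds the Bayes risk for $z$ below by the reciprocal of the sum of the prior information and the mean sample information. Therefore
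$$\mathcal R_n(S)\ge\frac{(1-\epsilon)\lambda_n^\kappa\Psi_n}{(1+o(1))\lambda_n+\pi^2}.$$
If $\kappa<1$, take $\lambda_n=1$. If $\kappa=1$, take $\lambda_n=m_n$ and let $\epsilon\downarrow0$. ∎

**Theorem 3(b) for $\kappa>0$.** Fix $0<\tau'<\tau''<\tau$ and apply Lemma 6 with $\lambda_n=\tau'\Lambda_n$. Let $\mathbb P_0$ and $\mathbb P_1$ be the laws of the sample under $g_0$ and $g_0+h$.

We have $\|(h*f)/p_0\|_\infty\to0$. By Taylor expansion, the log-likelihood ratio $\mathcal L=\log(d\mathbb P_1/d\mathbb P_0)$ has, under $\mathbb P_1$, mean at most $(\frac12+o(1))\lambda_n$ and variance $O(\lambda_n)$. Chebyshev's inequality gives $\mathbb P_1(\mathcal L>\tau''\Lambda_n/2)\to0$.

Let $\mathcal E=\{|\tilde\theta-\theta(g_0)|>\epsilon|\theta(h)|\}$. Since $\theta(h)^2\ge\Psi_n$ eventually, (1) and Markov's inequality give
$$\mathbb P_0(\mathcal E)\le\epsilon^{-2}e^{-(\tau-o(1))\Lambda_n/2}.$$
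Hence
$$\mathbb P_1(\mathcal E)\le e^{\tau''\Lambda_n/2}\,\mathbb P_0(\mathcal E)+o(1)\to0.$$
The risk at $g_0+h$ is therefore at least $(1-o(1))(1-\epsilon)^2\theta(h)^2$. Let $\epsilon\downarrow0$ and $\tau'\uparrow\tau$. For a single $D$, use the last sentence of Lemma 6. ∎

### 7.3 The case $\kappa=0$

We show that $\mathcal R_n(S)\ge(1-o(1))\Psi_n$. This completes Theorems 2 and 3(b).

Here $\sigma=\max(r,R)<\rho$. Put $m=m_n+(\log^2m_n)/T_{m_n}$ and $\xi=m^{\sigma-1}$. Locally uniformly in $u\ge0$,
$$\frac{\psi^*(m+u/\xi)}{\psi^*(m)}\to\psi_\infty(u),\qquad \frac{w(m+u/\xi)}{w(m)}\to w_\infty(u).$$
The limits are powers of $1+u$ if $\sigma=0$, and real exponentials otherwise. By (6), (7) and direct integration,
$$\Psi_n\sim\frac{Lv(m)^2}{\pi\xi}\int_0^\infty\frac{\psi_\infty^2}{w_\infty^2}.$$

For $t>0$, let $h^*(t)$ be a positive multiple of $\psi^*(m)\,q(\xi(t-m))$, where $0\le q\in C_c^\infty(0,\infty)$. Normalize so that $\|h\|_w^2=(1-\epsilon)L$. Then
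$$\theta(h)^2\sim(1-\epsilon)\frac{Lv(m)^2}{\pi\xi}\,\frac{(\int q\psi_\infty)^2}{\int q^2w_\infty^2}.$$
Choose $qw_\infty$ close to $\psi_\infty/w_\infty$ in $L^2(0,\infty)$. This gives $\theta(h)^2\ge(1-2\epsilon)\Psi_n$ for large $n$.

Let $g_0=\eta_{s(\xi\vee1)}$, with $s$ so large that $\|g_0\|_w^2\le\epsilon L$. By (15) and disjointness of the spectra, $g_0\pm h\in S$ for large $n$.

We have $p_0(x)\ge m^{-C}/(1+x^2)$. By (F), $|(f^*)'(t)|\le t^C|f^*(t)|$ for large $t$. On $t>0$, $h^*$ is supported in $[m,Cm]$. So Plancherel's theorem, (6) and (9) give
$$n\chi^2\le nm^C\int\big(|h^*f^*|^2+|(h^*f^*)'|^2\big)\le nm^C\frac{|f^*(m)|^2}{w(m)^2}\le m^Ce^{-2\log^2m_n}\to0.$$
The total variation distance between the sample laws under $g_0+h$ and $g_0-h$ therefore tends to zero. Every estimator then has risk at least $(1-o(1))\theta(h)^2$ at one of these two densities. Let $\epsilon\downarrow0$. ∎

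### 7.4 Completion of Theorem 3

Primes denote quantities attached to a second class $S'$. By (9) and Theorem 2, a risk bound $(\log n)^C\mathcal R_n(S')$ on $S'$ is at most
$$\Psi_n\exp\{-(\Lambda_n-\Lambda_n')/2+o(\Lambda_n)\},$$
provided $\Lambda_n'=O(\Lambda_n)$.

For (c), fix $r'>\max(r,\rho)$. Since $|g^*|\le1$, each $\mathcal P_D$ lies in $S'=S(0,1,r',L')$ for some $L'$. Here $\Lambda_n'=o(\Lambda_n)$. So (1) holds for every $D$ with $\tau=1$, and (b) applies.

By §6.2, $\hat\theta$ satisfies the hypothesis of (c). This gives the lower half of (a).

For (d), we have $\mathcal P_D\subset S'$ for small $D$, and $\limsup m_n'/m_n<1$. So (1) holds for this $D$ and some $\tau>0$. ∎

## 8. Two complements

**Proposition 7 (inefficiency of the spectral cut-off).** Let $r>\rho>1$. For every deterministic sequence of cut-offs $m'$,
$$\liminf_{n\to\infty}\ \mathcal R_n(P_nK_{m',\phi_0},S)\big/\mathcal R_n(S)\ge4.$$

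*Proof.* Let $T=T_{m_n}$. By (2), $\Gamma=1/(4\pi)$, so $\Psi_n=|k(m_n)|^2/(8\pi^2nT^2)$. Fix $\delta>0$.

Consider first the indices $n$ with $m'\le m_n-\delta/T$. Run the construction of Lemma 6 with $\lambda_n=m_n$ and any $q\in\mathcal Q_-$ supported in $(-\delta,0)$. The estimator has the same mean under $g_0+h$ and $g_0-h$. So its maximal squared bias is at least $\theta(h)^2\ge cm_n\Psi_n$.

For the other indices take $g=\eta_s(\cdot-\mu(m'))\in S$, with $s$ large and fixed. In Lemma 5 with base point $m'$, the limit $\Pi$ is the point mass at $0$. Hence $\mathcal V_\Pi(\phi_0)=1/(2\pi)$. The mean of the estimator is bounded, so its variance is
$$(1+o(1))\frac{|k(m')|^2}{2\pi^2nT_{m'}^2}\ge(4e^{-2\delta}-o(1))\Psi_n.$$
Let $\delta\downarrow0$. ∎

For rates alone, a derivative bound of the kind used in [1] is enough.

**Proposition 8.** Replace (F) by the following: $f^*$ has no zeros, and for large $t$ it is $C^1$ with
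$$|f^*(t)|\asymp t^{-\gamma}e^{-\alpha t^\rho},\qquad |(f^*)'(t)|\le Ct^{\rho-1}|f^*(t)|.$$
Then Theorems 2 and 3 hold up to constant factors.

*Proof.* The estimates for $v$, and the domination in (5), are unchanged. The estimates for $|k|$ in (6) and (10) hold with $\asymp$. So Lemma 5(i) remains valid.

For the upper bounds use only the profile $\phi_0$, at every grid point. For $\kappa>0$, take the cut-off $\bar m+(1+o(1))/T$. Its squared bias, and that of every larger cut-off, is $O(U_n)$ by (7) or (8). Lemma 5(i) bounds its variance by $O(U_n/\lambda_n)$. Taking $\lambda_n=1$ gives the minimax bound. Taking $\lambda_n=\Lambda_n$ in Theorem 1 gives the adaptive bound.

In Lemma 6 put $\mu=0$. Then $E_m$ is bounded in $C^1_{\rm loc}$, so $\int(1+y^2)|Q_n|^2$ is bounded. Multiplying $\Delta$ by a small constant restores $n\chi^2\le\lambda_n$. The remaining arguments, including those for $\kappa=0$, are unchanged. ∎
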